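\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rt}{\rightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ul}{\underline}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\DeclareMathOperator{\image}{image}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
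\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{s}[theorem]{}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Local cohomology of invariant rings]{Bass numbers and associated primes of local cohomology modules of invariant rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a regular domain $R$ containing a field, with $S=R^G$ Noetherian. Let $T$ be a composite of local cohomology functors of $S$. The order of $G$ may be divisible by the characteristic. We prove:
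\begin{enumerate}[(i)]
\item Each Bass number of $T(S)$ is at least the corresponding Bass number of $T(R)$. If $S$ is Gorenstein or $|G|$ is invertible, then either they are all equal and $\injdim T(S)\leq\dim\Supp T(S)$, or $\injdim T(S)=\infty$.
\item If $|G|$ is invertible, then $T(S)_P$ has finite injective dimension for all $T$ if and only if $S_P$ is regular, or Gorenstein of dimension at most three.
\item If $G$ acts linearly on a polynomial or power series ring over any field, then $T(S)$ has finite Bass numbers and finitely many associated primes. Both assertions fail for non-linear actions.
\end{enumerate}
The first two results correct and extend a theorem of Puthenpurakal.
\end{abstract}

\maketitle

\section{Introduction}
All rings in this paper are commutative. The Bass numbers of a module $M$ over a Noetherian ring $R$ are $\mu_j(P,M)=\dim_{k(P)}\Ext^j_{R_P}(k(P),M_P)$. An \emph{iterated local cohomology functor} is a functor of the form $T=H^{i_1}_{I_1}\circ\cdots\circ H^{i_r}_{I_r}$.

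Let $R$ be a regular ring containing a field. The work of Huneke and Sharp \cite{HS} and of Lyubeznik \cite[1.4, 3.4]{L1}, \cite[1.5, 2.14]{L2} shows that for every prime $Q$
\begin{equation}\label{lyu}
H^j_Q(T(R))_Q\cong E_R(R/Q)^{\nu_j},\quad\text{where }\nu_j=\mu_j(Q,T(R))<\infty .
\end{equation}
Hence $\injdim T(R)\leq\dim\Supp T(R)$. These papers also show that $\Ass T(R)$ is finite when $R$ is a polynomial or power series ring.

Over singular rings, Bass numbers can be infinite \cite[Sect.~3]{Ha}, there can be infinitely many associated primes \cite{Ka}, and the support need not be closed \cite{BM}. N\'u\~nez-Betancourt \cite{NB} proved that both finiteness properties descend from $R$ to a direct summand over which $R$ is finite. This covers $S=R^G$ when $G$ is finite of invertible order.

For such $S$, with $R$ a domain, Puthenpurakal \cite[Theorem 1.1]{P1} states the following.
\begin{enumerate}[\rm (A)]
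\item If $S$ is Gorenstein, then $\injdim T(S)\leq\dim\Supp T(S)$.
\item If $S$ is Gorenstein and $Q$ lies over $P$, then $\mu_j(P,T(S))=\mu_j(Q,T(R))$.
\item If $S_P$ is not Gorenstein, then the numbers $\mu_j(P,T(S))$ are all zero, or are positive from the first non-zero one onwards.
\end{enumerate}
All three statements fail already for a group of order two; see Example \ref{swap}. The proof of \cite[Lemma 5.1]{P1} treats a certain isomorphism of modules as $G$-equivariant, and it need not be. We use no result of \cite{P1}.

Our first theorem gives the correct comparison. In the Gorenstein case it needs no hypothesis on $|G|$. Recall that a local ring $(S,\m)$ is \emph{quasi-Gorenstein} if $H^{\dim S}_\m(S)\cong E_S(S/\m)$.

\begin{theorem}\label{main}
Let $R$ be a regular domain containing a field, and let $G$ be a finite group of automorphisms of $R$ such that $S=R^G$ is Noetherian. Let $T$ be an iterated local cohomology functor of $S$. Let $Q$ be a prime of $R$ lying over the prime $P$ of $S$. Set $\mu_j=\mu_j(P,T(S))$ and $\nu_j=\mu_j(Q,T(R))$.
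\begin{enumerate}[\rm (i)]
\item We have $\mu_j\geq\nu_j$ for all $j$.
\item Suppose that $S_P$ is quasi-Gorenstein, or is a direct summand of $R_P$. Then exactly one of the following holds.
\begin{enumerate}[\rm (a)]
\item For all $j$, $\mu_j=\nu_j$ and $H^j_P(T(S))_P$ is injective.
\item There is $c\leq\dim\Supp T(S)_P$ such that $\mu_j=\nu_j$ for $j<c$ and $\mu_j>\nu_j$ for all $j\geq c$.
\end{enumerate}
\item Suppose that $S_P$ is a direct summand of $R_P$. Then the Matlis dual $N_j$ of $H^j_P(T(S))_P$ is a maximal Cohen-Macaulay $\wh{S_P}$-module of rank $\nu_j$ (possibly zero), and $\mu_n=\sum_{j\leq n}\beta_{n-j}(N_j)$, where $\beta_i$ denotes Betti numbers.
\end{enumerate}
\end{theorem}

The hypothesis of (ii) holds at every prime if $S$ is Gorenstein or $|G|$ is invertible. It also holds for every $p$-group acting linearly on a polynomial ring of characteristic $p$, since $S$ is then factorial \cite[Sect.~3.9]{Be}. In all these cases the conclusions of (A) and (B) hold for $T(S)$ unless its injective dimension is infinite. We do not know whether the hypothesis in (ii) can be dropped.

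In the setting of \cite{P1} we determine exactly when (A) and (B) are true.

\begin{theorem}\label{sharp}
With notation as above, assume that $|G|$ is invertible in $R$. The following are equivalent.
\begin{enumerate}[\rm (1)]
\item Alternative {\rm (a)} holds at $P$ for every $T$.
\item $H^i_I(S)_P$ has finite injective dimension for all $I$ and $i$.
\item $S_P$ is regular, or is Gorenstein of dimension at most three.
\end{enumerate}
\end{theorem}

Next we turn to finiteness in the modular case, where $S$ need not be a direct summand of $R$, nor Cohen-Macaulay. Associated primes of local cohomology are finite in number over rings of finite $F$-representation type \cite{TT,HN,DQ}; see \cite{QG} for iterated functors. Hashimoto and Singh \cite{HaS} proved that invariant rings of monomial representations over perfect fields have this property, but that other modular invariant rings can fail to have it. Moreover the property does not force Bass numbers to be finite \cite{TT}. We prove both finiteness statements for all linear actions.

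\begin{theorem}\label{finite}
Let $K$ be any field, and let $R$ be $K[z_1,\ldots,z_d]$ or $K[[z_1,\ldots,z_d]]$. Let $G$ be any finite subgroup of $GL_d(K)$, acting linearly on $R$. For every iterated local cohomology functor $T$ of $R^G$, the module $T(R^G)$ has finite Bass numbers and finitely many associated primes.
\end{theorem}

Linearity cannot be omitted.

\begin{theorem}\label{wild}
Let $K$ be a field of characteristic $p>0$. There is a polynomial ring $R$ over $K$, a group $G$ of $K$-automorphisms of order $p$ and an ideal $I$ of $R^G$ such that $H^7_I(R^G)$ has infinitely many associated primes. There is also such an example in which $H^7_I(R^G)$ has an infinite Bass number.
\end{theorem}

Our tool for Theorem \ref{finite} is a category of constructible \'etale sheaves on $\Spec S$. We show that $T(S)$ is a direct summand of the dual of a bounded complex of such sheaves. The model is the Riemann-Hilbert correspondence of Emerton and Kisin \cite{EK}, together with Gabber's theorem that perverse truncation of $\Fp$-sheaves preserves constructibility \cite{Ga}. See \cite{BBLSZ} for applications of these ideas in commutative algebra. The main external input is a theorem of Huneke and Lyubeznik \cite{HL}.

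The paper is arranged as follows. Sections two and three prove Theorem \ref{main}. Section four contains the counterexamples to (A)--(C) and the proof of Theorem \ref{sharp}. In section five we set up duality for \'etale sheaves, and in section six we introduce our category. Section seven has the key lemma, from which we deduce Theorem \ref{finite} in section eight. Section nine proves Theorem \ref{wild}.

\section{Minimal injective resolutions}
In this section we reduce Theorem \ref{main} to complete rings and compute $\mu_j-\nu_j$.

\begin{s}\label{complete}
The ring $S$ is normal and the extension of fraction fields is Galois. So $R$ is finite over $S$. (If $|G|$ is invertible, then $S$ is a direct summand of $R$ and is automatically Noetherian.) The functor $T$ is $S$-linear and commutes with flat base change. On $R$-modules it agrees with the functor defined by the extended ideals.

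Let $\wh S$ and $\wh R$ be the completions of $S_P$ and $R_Q$, and let $D\subseteq G$ be the stabilizer of $Q$. The ring $R\otimes_S\wh S$ is a product of copies of $\wh R$, permuted transitively by $G$. Invariants commute with flat base change, so $\wh S=\wh R^D$. In particular $\wh S$ is a domain.

Completion does not change $\mu_j$, $\nu_j$ or the quasi-Gorenstein property. If $S_P\rt R_P$ splits, then some factor of $R\otimes_S\wh S$ has an $\wh S$-linear form taking $1$ to a unit. So $\wh S\rt\wh R$ splits.
\end{s}

\begin{s}
In this section and the next we write $(S,\m)$ and $(R,\n)$ for these complete rings, and $d$ for their dimension. Let $E$ and $E_R=\Hom_S(R,E)$ be the injective hulls of the residue fields, and put $(-)^\vee=\Hom_S(-,E)$.

Let $(\EE,\partial)$ be the $\m$-torsion part of a minimal injective resolution of $T(S)$. Then $\EE^j$ is a direct sum of $\mu_j$ copies of $E$, and $\partial$ vanishes on socles. Put
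\[
N_j=H^j(\EE)^\vee=H^j_\m(T(S))^\vee,\qquad \rho_j=\rank\image\big((\partial^j)^\vee\big).
\]
Ranks and Bass numbers take values in $\mathbb{N}\cup\{\infty\}$.
\end{s}

\begin{lemma}\label{rank}
We have $\rank N_j=\nu_j$ and $\mu_j=\nu_j+\rho_{j-1}+\rho_j$. Furthermore $\rho_j=0$ if and only if $\partial^j=0$.
\end{lemma}
\begin{proof}
Let $e=\rank_SR$. There are maps $S^e\rt R$ and $R\rt S^e$ both of whose composites are multiplication by a non-zero element of $S$. Apply the $S$-linear functor $H^j_\m(T(-))^\vee$. By \eqref{lyu} it takes $R$ to $R^{\nu_j}$. So $N_j^e$ and $R^{\nu_j}$ have the same rank, that is, $\rank N_j=\nu_j$.

The module $(\EE^j)^\vee$ is a product of $\mu_j$ copies of $S$. It is torsion-free of rank $\mu_j$. The other assertions follow from this and the additivity of rank in the complex $\EE^\vee$.
\end{proof}

\section{A rigidity lemma}
In this section we prove Theorem \ref{main}. The quasi-Gorenstein case of the next lemma is related to results of Dey and Dutta \cite{DD} and Kimura \cite{Ki} on trace and test ideals inside ideals of finite projective dimension.

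\begin{lemma}\label{rigid}
Suppose that $S$ is quasi-Gorenstein or is a direct summand of $R$. If $\partial^m=0$, then $\partial^j=0$ for all $j\leq m$.
\end{lemma}
\begin{proof}
Put $C=\RG_\n(T(R))$. By \eqref{lyu} its cohomology modules are injective over $R$. So $C\cong\bigoplus_jE_R^{\nu_j}[-j]$ in the derived category $D(R)$.

\emph{Case 1: $S$ is a direct summand of $R$.} Then $\EE$ is a direct summand of $C$ in $D(S)$. So $N_j$ is a direct summand of $R^{\nu_j}$ and is maximal Cohen-Macaulay. The composite
\[
\bigoplus_jH^j(\EE)[-j]\rt\bigoplus_jH^j(C)[-j]\cong C\rt\EE
\]
is an isomorphism in $D(S)$. Minimal injective resolutions are unique, so
\begin{equation}\label{split}
\EE\cong\bigoplus_j(\text{minimal free resolution of }N_j)^\vee[-j]
\end{equation}
as complexes. Each $N_j$ is free or has infinite projective dimension, by the Auslander-Buchsbaum formula. This gives the assertion.

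\emph{Case 2: $S$ is quasi-Gorenstein.} Identify $E$ with $H^d_\m(S)$. Then
\[
\Hom_S(R,S)=(R\otimes_SE)^\vee=H^d_\n(R)^\vee\cong R.
\]
Let $\tau\colon R\rt S$ be a generator. For a complex $M$ of $S$-modules, let
\[
\phi_M\colon R\Lt_SM\rt\RHom_S(R,M)
\]
be the morphism in $D(R)$ adjoint to $\tau\otimes1\colon R\Lt_SM\rt M$.

The inclusion $S\subseteq R$ gives an $R$-linear map $R\otimes_ST(S)\rt T(R)$. Its composite with $T(\tau)$ is $\tau\otimes1$, because $T$ is an $S$-linear functor. Applying $\RG_\m$ and using adjunction, we see that $\phi_\EE$ factors through $C$ in $D(R)$. As $\partial^m=0$, the bounded complex $\EE'=\EE^{\leq m}$ is a direct summand of $\EE$. So $\phi_{\EE'}$ also factors through $C$.

\emph{Claim:} $\phi_{\EE'}$ is a split epimorphism.

The complex $\LL=\Hom_S(E,\EE')$ is a bounded complex of flat modules, and $\LL\otimes E\cong\EE'$ by Matlis equivalence. Let $\check C$ be the \v{C}ech complex on a system of parameters of $S$. The map $\check C[d]\rt E$ gives a map $\LL\otimes\check C[d]\rt\EE'$. Tensor it with $R$ and compose with $\phi_{\EE'}$. The result is
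\[
\LL\otimes R\otimes\check C[d]\rt\LL\otimes R\otimes E\rt\LL\otimes\Hom_S(R,E)=\Hom_S(R,\EE').
\]
The first arrow is a quasi-isomorphism, as $R$ is Cohen-Macaulay. The map $R\otimes E\rt\Hom_S(R,E)$ is an isomorphism, as its Matlis dual is $R\rt\Hom_S(R,S)$, $1\mapsto\tau$. This proves the Claim.

Thus $J=\Hom_S(R,\EE')$ is a direct summand of $C$ in $D(R)$, and so has injective cohomology. The terms of $J$ are $\n$-torsion. Its differentials vanish on socles, since $\Hom_R(R/\n,J)=\Hom_S(R/\n,\EE')$. If the differential entering $J^j$ is zero, then $H^j(J)$ is an injective essential submodule of $J^j$, so the differential leaving $J^j$ is zero too. By induction all differentials of $J$ vanish. The map $J\rt\EE'$ induced by $S\subseteq R$ is surjective. So all differentials of $\EE'$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Lemma \ref{rank}. Part (iii) follows from Lemma \ref{rank} and Case 1 above, in particular from \eqref{split}.

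(ii) If all $\partial^j$ vanish, then (a) holds. Otherwise let $c$ be least with $\partial^c\neq0$. By Lemma \ref{rigid}, $\rho_j>0$ exactly for $j\geq c$. So Lemma \ref{rank} gives the relations in (b). Finally $H^c_\m(T(S))=\ker\partial^c$ contains the socle of $\EE^c\neq0$. Grothendieck's vanishing theorem gives the bound on $c$.
\end{proof}

\section{The case when $|G|$ is invertible}
In this section we prove Theorem \ref{sharp}. We begin with the smallest examples.

\begin{example}\label{swap}
Let $\operatorname{char}K\neq2$ and $n\geq2$. Let $R=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$, and let $G=\{1,\sigma\}$, where $\sigma$ exchanges $x_i$ and $y_i$. Let $\n$ and $\m$ be the graded maximal ideals of $R$ and $S$. Put $I=(x)\cap(y)\cap S$, so that $V(IR)=V(x)\cup V(y)$. Consider the Mayer-Vietoris triangle
\[
\RG_\n(R)\xrightarrow{(1,-1)}\RG_{(x)}(R)\oplus\RG_{(y)}(R)\rt\RG_I(R).
\]
As $\sigma$ exchanges the middle summands, the connecting isomorphism $H^{2n-1}_I(R)\rt H^{2n}_\n(R)$ \emph{anticommutes} with $\sigma$. So $M=H^{2n-1}_I(S)=H^{2n-1}_I(R)^G$ is the $(-1)$-eigenspace of $H^{2n}_\n(R)$.

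Put $u_i=x_i+y_i$ and $v_i=x_i-y_i$. Then $\sigma$ acts on the basis element $u^{-\alpha-\mathbf 1}v^{-\beta-\mathbf 1}$ of $H^{2n}_\n(R)$ by $(-1)^{|\beta|+n}$. Hence $M$ is the graded Matlis dual of the span of the monomials $u^\alpha v^\beta$ with $|\beta|+n$ odd.

If $n=2$, then $S=K[u_1,u_2,v_1^2,v_1v_2,v_2^2]$ is a hypersurface. The module $M$ is dual to $Sv_1+Sv_2$, all of whose Betti numbers are $2$. So $\Supp M=\{\m\}$ and $\mu_j(\m,M)=2$ for all $j\geq 0$, while $H^3_I(R)\cong E_R(K)$. This contradicts (A) and (B).

If $n=3$, then $S$ is not Gorenstein, since its canonical module is $Sv_1+Sv_2+Sv_3$. But $M\cong E_S(K)$. This contradicts (C).
\end{example}

For the rest of the section we localize at $P$. Thus $(S,\m)$ is local of dimension $d$, and $R$ is semilocal with all maximal ideals of height $d$. For $g\in G$ let $\fa_g$ be the ideal generated by $(g-1)R$.

\begin{lemma}\label{surface}
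Let $d\geq4$. There is a regular sequence $f_1,\ldots,f_{d-2}$ in $\m R$ whose zero set $W$ has the following property. If $g,h\in G$ with $g\neq1$, and $y\in hW\cap ghW$ is a non-maximal prime, then $\fa_g\subseteq\q\subseteq y$ for some prime $\q$ of height one.
\end{lemma}
\begin{proof}
We use a form of prime avoidance. Let $\q_1,\ldots,\q_t$ be non-maximal primes of $R$, let $\psi_i\colon M\rt R/\q_i$ be non-zero $S$-linear maps, and let $c_i\in R/\q_i$. Then some $m\in M$ has $\psi_i(m)\neq c_i$ for all $i$. Indeed, suppose that $m$ works for $i<t$. Choose $m'$ with $\psi_t(m')\neq0$, and $s\in\m$ outside all the $\q_i$. The powers of $s$ are distinct modulo each $\q_i$. So $m+s^nm'$ works for $n\gg0$.

Choose $a\in\m R$ with $ga\neq a$ for all $g\neq1$. Next consider the finitely many pairs $(g,\q)$ with $g\neq1$ and $\q$ a height one prime containing $ga-a$ but not $\fa_g$. Each map $g-1\colon\m R\rt R/\q$ is non-zero. Choose $b\in\m R$ with $gb-b\notin\q$ for all these pairs. Then every codimension one component of $V(ga-a,gb-b)$ lies in $V(\fa_g)$. Let $Z$ be the union, over $g\neq1$, of the other components. So $\dim Z\leq d-2$.

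By avoidance, choose successively $f_1\in a+\m$, $f_2\in b+\m$ and $f_3,\ldots,f_{d-2}\in\m$, forming a regular sequence with $\dim(W\cap Z)\leq0$. Note that $gf_1-f_1=ga-a$ and $gf_2-f_2=gb-b$. So a non-maximal $y\in W\cap gW$ lies on a codimension one component of $V(ga-a,gb-b)$. This proves the case $h=1$. The general case follows on applying it to $h^{-1}y$ and $h^{-1}gh$.
\end{proof}

We use the Hartshorne-Lichtenbaum theorem in the following form: if a local ring $B$ has integral completion and $Y\subseteq\Spec B$ is closed of positive dimension, then $H^{\dim B}_Y(B)=0$.

\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{main}, (1) says that every $T(S)$ has finite injective dimension. So (1) implies (2).

(3) $\Rightarrow$ (1). The regular case is clear. Let $S$ be Gorenstein with $d\leq3$. Consider the class of modules which are injective, or are isomorphic in $D(S)$ to a shift of $\RG_Y(S)$ for some closed set $Y$. They have finite injective dimension. It suffices to show that every $H^i_Y(S)$ is in this class, for then the class is stable under local cohomology.

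The ring $R$ is factorial. Taking norms, we see that every closed subset of $\Spec S$ of pure codimension one has the form $V(f)$. By this and Hartshorne-Lichtenbaum, $\RG_Y(S)$ has at most one non-zero cohomology module if $Y$ is equidimensional. Otherwise $d=3$ and $Y$ is the union of some $V(f)$ and of curves $V(\mathfrak p_i)$ with $f\notin\mathfrak p_i$. The triangle
\[
\RG_{(f)}(S)\rt\RG_Y(S)\rt\RG_Y(S_f)=\bigoplus_iE_S(S/\mathfrak p_i)[-2]
\]
shows that $H^1_Y(S)=\RG_{(f)}(S)[1]$, that $H^2_Y(S)$ is injective, and that the other $H^i_Y(S)$ vanish.

(2) $\Rightarrow$ (3). Taking $I=0$ we see that $S$ is Gorenstein. Assume $d\geq4$. Take $W$ as in Lemma \ref{surface}, and let $I$ define its image in $\Spec S$. We use the notation of \ref{complete}, and write $\n$ for the maximal ideal of $\wh R$.

Let $N$ be the subgroup generated by those $g$ for which $\fa_g\subseteq\q\subseteq Q$ for some height one prime $\q$. It is normal in $D$. Its generators act trivially on $\wh R/\n$, and as pseudo-reflections on $\n/\n^2$. So $\wh R^N$ is regular, by the Chevalley-Shephard-Todd-Serre theorem \cite[Ch.~V, \S5]{Bo}.

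For $c\in N\backslash G$ let $Y_c\subseteq\Spec\wh R$ be the inverse image of $\bigcup_{h\in c}hW$. These sets have pure dimension two, and their union is $V(I\wh R)$. By Lemma \ref{surface} they meet pairwise only in $\n$. The group $D$ permutes them, with stabilizers equal to $N$.

Let $U=\Spec\wh R\setminus\{\n\}$, and let $Y$ be any closed set of pure dimension two. Put $L(Y)=H^{d-1}_{Y\cap U}(U,\cO)$. Hartshorne-Lichtenbaum gives an exact sequence
\begin{equation}\label{LY}
0\rt H^{d-1}_Y(\wh R)\rt L(Y)\rt H^d_\n(\wh R)\rt0 .
\end{equation}
The same theorem, applied at primes of height $d-1$, shows that $H^{d-1}_Y(\wh R)$ is $\n$-torsion. It is therefore injective by \eqref{lyu}, and \eqref{LY} splits.

Take $Y=V(I\wh R)$ and pass to $D$-invariants. The outer terms become the $\m$-torsion module $H^{d-1}_I(S)$ and the injective module $H^d_\m(S)$. So $L(Y)^D$ has finite injective dimension over $\wh S$. Now $L(Y)=\bigoplus_cL(Y_c)$, so $L(Y_c)^N$ is a direct summand of $L(Y)^D$. By averaging, \eqref{LY} for $Y_c$ splits $N$-equivariantly. So $H^d_\m(\wh R^N)$ is a direct summand of $L(Y_c)^N$.

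Its Matlis dual is isomorphic to $\wh R^N$, which therefore has finite projective dimension over $\wh S$. Being maximal Cohen-Macaulay, $\wh R^N$ is free over $\wh S$. As $\wh R^N$ is regular, so is $\wh S$.
\end{proof}

\section{Constructible modules and duality}
In this section $B$ is a finite algebra over a polynomial or power series ring over a field of characteristic $p>0$, and $X=\Spec B$. From now on all sheaves are \'etale sheaves. We write $\ul M$ for the constant sheaf and $\wt M$ for the quasi-coherent sheaf attached to a module $M$. Geometric points have algebraically closed residue fields.

\begin{s}\label{notation}
For $x\in X$ let $\dim x$ be the dimension of its closure, $\bar x$ a geometric point above it, and $E(x)$ the injective hull of its residue field. The stalk $\cO_{\bar x}$ is the strict henselization of $B_x$. Its Matlis duality functor is $(-)^\vee=\Hom(-,E(x)\otimes\cO_{\bar x})$. Let $\omega^\bullet_B$ be the dualizing complex with $\omega_B^{-i}=\bigoplus_{\dim x=i}E(x)$.

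For a bounded complex $C$ of $B$-modules put $H^i_x(C)=H^i_{xB_x}(C_x)$. If $H^i_x(C)=0$ for all $x$ and all $i\leq n$, then $H^i(C)=0$ for $i\leq n$. To see this, take for $x$ an associated prime of the lowest cohomology module.
\end{s}

\begin{s}\label{sga}
We recall some facts on constructible sheaves of modules over a constant Noetherian ring $B_0$, on a Noetherian scheme \cite[IX, Sect.~2]{SGA}. They are stable under subsheaves, quotients and finite direct images. Each is a quotient of some $j_!\ul{B_0}$, with $j\colon U\rt X$ \'etale and $U$ affine.
\end{s}

\begin{definition}
An $\cO_X$-module $\cN$ is \emph{constructible} if it has a left resolution by modules $j_!\cO_U$, with $j\colon U\rt X$ \'etale and $U$ affine. We put $\DD\cN=\Hom_{\cO_X}(\cN,\wt\omega^\bullet_B)$ and $D_x\cN=\Hom_{\cO_X}(\cN,\wt{E(x)})$.
\end{definition}

The term of $\DD\cN$ in degree $-i$ is $\bigoplus_{\dim x=i}D_x\cN$. The set $\Supp\cN=\{x\mid\cN_{\bar x}\neq0\}$ is constructible, since it is the image of the support of a generating section in $\cN(U)$.

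\begin{lemma}\label{stalk}
Let $\cN$ be constructible. Then $D_x\cN\otimes_{B_x}\cO_{\bar x}\cong(\cN_{\bar x})^\vee$ naturally, $D_x\cN$ is Artinian over $B_x$, and $\DD\cN=\RHom(\cN,\wt\omega^\bullet_B)$. For a bounded complex $\cN$ of constructible modules,
\begin{equation}\label{dual}
H^i_x(\DD\cN)\otimes\cO_{\bar x}\cong\big(\cH^{-i-\dim x}(\cN)_{\bar x}\big)^\vee .
\end{equation}
\end{lemma}
\begin{proof}
Taking stalks gives a map $D_x\cN\otimes\cO_{\bar x}\rt(\cN_{\bar x})^\vee$ of left exact functors. So we may take $\cN=j_!\cO_U$. The left side is then $\cO(U)\otimes_B\cO_{\bar x}\otimes_BE(x)$. The ring $\cO(U)\otimes_B\cO_{\bar x}$ is the product of one copy of $\cO_{\bar x}$ for each lift of $\bar x$ to $U$, and of an algebra with empty closed fibre. The last factor is killed by tensoring with $E(x)$. This gives the isomorphism.

By faithful flatness, $D_x\cN$ is Artinian and $D_x$ is exact on constructible modules. Quasi-coherent sheaves have no higher cohomology on affine schemes, so a resolution by modules $j_!\cO_U$ computes $\RHom(\cN,\wt\omega^\bullet_B)$. By exactness the result is $\DD\cN$. Finally $H^*_x(D_y\cN)=0$ for $y\neq x$, which gives \eqref{dual}.
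\end{proof}

\begin{s}\label{adj}
Let $\cF$ be a constructible sheaf of $\Fp$-vector spaces, and $M$ a finite $B$-module. Resolving both factors shows that $\cF\otimes_{\Fp}\wt M$ is constructible. Adjunction gives
\[
\DD(\cF\otimes\wt M)=\RHom_{\Fp}\big(\cF,\Hom_B(M,\omega^\bullet_B)^{\sim}\big),
\]
and likewise for bounded complexes $M$. Put $M_b=\Ext^{-b}_B(M,\omega^\bullet_B)$. This is a finite module of dimension at most $b$, which is zero unless $0\leq b\leq\dim B$. We get a spectral sequence
\begin{equation}\label{ss}
\Ext^a_{\Fp}(\cF,\wt{M_b})\Longrightarrow H^{a-b}\big(\DD(\cF\otimes\wt M)\big).
\end{equation}
Every finite module $N$ is the dual of a complex of finite modules in degrees $\geq-\dim B$. Hence $\Ext^a_{\Fp}(\cF,\wt N)=0$ for $a>\dim B$.

Let $q\colon X'=\Spec B'\rt X$ be finite. Then $q_*$ is an equivalence from $\cO_{X'}$-modules to $q_*\cO_{X'}$-modules. Indeed, the unit and counit of the adjunction are isomorphisms on stalks, since $(q_*\cO_{X'})_{\bar x}=\prod_{u\mapsto\bar x}\cO_{X',u}$. Also $\omega^\bullet_{B'}=\Hom_B(B',\omega^\bullet_B)$. It follows that $\DD(q_*\cN)=\DD\cN$.
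\end{s}

An inverse system is \emph{pro-zero} if each of its terms receives the zero map from some later term. This property is stable under subsystems, quotients and extensions.

\begin{lemma}\label{vanish}
Let $B$ be a polynomial or power series ring in $l$ variables, and let $v\in X$ have dimension $w$. For each finite extension $F$ of $k(v)$ in a fixed algebraic closure, let $\gamma_F\colon\Spec B_F\rt X$ be the normalization of $\overline{\{v\}}$ in $F$. Then $\{\Ext^a_{\Fp}(\gamma_{F*}\Fp,\cO_X)\}_F$ is pro-zero for $a>l-w$.
\end{lemma}
\begin{proof}
Write $(-)^{(e)}$ for base change along the $e$th power of Frobenius. We first show that, naturally in $F$,
\begin{equation}\label{rh}
\Ext^a_{\Fp}(\gamma_{F*}\Fp,\cO_X)\cong\varinjlim_e\Ext^a_B(B_F^{(e)},B)=\varinjlim_e\Ext^a_B(B_F,B)^{(e)} .
\end{equation}
(This formula belongs to the theory of \cite{EK}; we give a direct proof.) The transition maps come from the relative Frobenius $B_F^{(e+1)}\rt B_F^{(e)}$, $b\otimes c\mapsto b^p\otimes c$. The equality on the right holds because Frobenius is flat on $B$.

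Sections of $\gamma_{F*}\Fp$ are functions fixed by Frobenius. So there are compatible maps $\gamma_{F*}\Fp\otimes\cO_X\rt(B_F^{(e)})^\sim$. It suffices to show that they induce an isomorphism
\[
\varinjlim_e\DD\big((B_F^{(e)})^\sim\big)\rt\DD(\gamma_{F*}\Fp\otimes\cO_X).
\]
By Lemma \ref{stalk} we may check this over a strict henselization $(O,\m,\kappa)$ of $B$, separately for each local factor $B'$ of $B_F\otimes O$. We must show that $\varinjlim_e(B'^{(e)})^\vee\rt O^\vee$ is bijective.

Fix $n$. For $p^e\geq n$, the $e$th Frobenius map $O\rt O/\m^n$ factors through $\kappa$. So
\[
B'^{(e)}/\m^nB'^{(e)}=(B'/\m B')\otimes_\kappa O/\m^n ,
\]
and this ring contains $O/\m^n$. As $\kappa$ is separably closed and $B'/\m B'$ is finite and local, $(B'/\m B')^{p^t}\subseteq\kappa$ for some $t$. So the $t$-fold transition map has image $O/\m^n$. Taking Matlis duals gives bijectivity on the submodules killed by $\m^n$. This proves \eqref{rh}.

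It remains to show that $\{\Ext^a_B(B_F,B)\}_F$ is pro-zero. We use \cite[Theorem 2.1]{HL}: if $B_1$ is a local domain of characteristic $p$ which is a quotient of a Gorenstein local ring, $B_2$ is a finite extension domain, and $i<\dim B_1$, then the $i$th local cohomology of $B_2$ at the maximal ideal of $B_1$ maps to zero in that of some larger finite extension domain.

Fix $F$, and note that $l-a<w$. By this theorem and local duality, for each closed point of $\overline{\{v\}}$ there is $F'\supseteq F$ such that the image of $\Ext^a_B(B_{F'},B)\rt\Ext^a_B(B_F,B)$ vanishes at that point. The image is a finite module, so it vanishes nearby. By quasi-compactness, a compositum of finitely many such $F'$ works everywhere.
\end{proof}

\section{Sheaves attached to a linear action}
In this section and the next, $K$ is algebraically closed of characteristic $p>0$ and $G\subseteq GL_d(K)$ is finite. Let $A=K[z_1,\ldots,z_d]$, and let $R$ be $A$ or its completion at the origin. Put $S=R^G$, and let $\pi\colon V=\Spec R\rt X=\Spec S$ be the quotient map.

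\begin{s}
Fix a finite $G$-stable arrangement of linear hyperplanes of $K^d$ such that the fixed space of each $g\in G$ is a flat. Here a \emph{flat} is an intersection of hyperplanes of the arrangement; the whole space is allowed. We also regard flats as closed subschemes of $V$.

Let $\Xi$ be the set of $G$-equivariant polynomial maps $\xi\colon K^d\rt K^d$ which take each hyperplane of the arrangement into itself. For $\xi\in\Xi$ and $a\in A$ put
\[
\theta_\xi(a)=a(z+t\xi(z))=\sum_{i\geq0}\xi_i(a)t^i .
\]
The ring homomorphism $\theta_\xi$ commutes with $G$. For each subgroup $H$ it extends to an automorphism of $A^H[[t]]$ fixing $t$.
\end{s}

\begin{definition}
A \emph{Cartan structure} on an $A^H$-module $M$ is a family of additive maps $\theta_\xi=\sum_i\xi_it^i\colon M\rt M[[t]]$, for $\xi\in\Xi$, such that $\xi_0$ is the identity and $\theta_\xi(am)=\theta_\xi(a)\theta_\xi(m)$.
\end{definition}

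The name is taken from \cite{P2}, where such structures for the Steenrod operations are used to control annihilators. For the next lemma compare also \cite{Ke}.

\begin{lemma}\label{flats}
Let $M$ be a finite $A^H$-module with a Cartan structure. For each $b$, the inverse image in $K^d$ of $\Supp M_b$ is a union of flats of dimension at most $b$.
\end{lemma}
\begin{proof}
Put $B=A^H$ and $J=\sqrt{\operatorname{ann}M_b}$. Let $Z\subseteq K^d$ be the zero set of $J$. Each $\theta_\xi$ extends to a semilinear automorphism of $M[[t]]=M\otimes_BB[[t]]$. The complex $\omega^\bullet_B\otimes_BB[[t]]$ is dualizing, so $\theta_\xi$ preserves it up to an invertible module. Hence $\theta_\xi$ preserves the support of $M_b[[t]]$, that is, $\theta_\xi(J)\subseteq J[[t]]$. Thus if $v\in Z$, then $v+K\xi(v)\subseteq Z$.

Let $L$ be the smallest flat containing $v$. It now suffices to find, for each $e\in L$, some $\xi\in\Xi$ with $\xi(v)=e$. By the choice of the arrangement, the stabilizer $G_v$ fixes $e$. Choose $\psi\in A$ with $\psi(v)=1$ which vanishes at the other points of $Gv$ and on all hyperplanes of the arrangement not containing $v$. Replacing $\psi$ by its norm, we may assume that it is $G_v$-invariant. Put
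\[
\xi(z)=\sum_{g\in G/G_v}\psi(g^{-1}z)\,ge .
\]
This map is equivariant and $\xi(v)=e$. Let $z$ lie in a hyperplane $L'$ of the arrangement. If $\psi(g^{-1}z)\neq0$, then $g^{-1}L'$ contains $v$, and hence $e$. So $ge\in L'$. Thus $\xi\in\Xi$.
\end{proof}

\begin{s}\label{twist}
Let $f\in A^H$ be a product of linear forms defining hyperplanes of the arrangement. Such a form $\ell$ divides $\ell\circ\xi$. So $\theta_\xi(f)=\epsilon_\xi f$ with $\epsilon_\xi\in1+tA^H[[t]]$. Let $M(n)$ denote $M$ with the Cartan structure $\epsilon_\xi^{-n}\theta_\xi$. Then multiplication by $f$ is a map $M(n)\rt M(n+1)$ which respects Cartan structures.
\end{s}

\begin{s}
Let $G$ act diagonally on $\pi_*\ul A$, and put
\[
\Lambda=(\pi_*\ul A)^G\subseteq(\pi_*\cO_V)^G=\cO_X .
\]
This is a sheaf of $A^G$-algebras. It is constructible as a sheaf of $A^G$-modules, and the operators $\xi_i$ act on it.

Let $u$ be a geometric point of $V$ above $\bar x$, with stabilizer $G_u$. The geometric points above $\bar x$ form one orbit. So projection to the factor $u$ gives
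\[
\Lambda_{\bar x}=A^{G_u},\qquad\cO_{X,\bar x}=(\cO_{V,u})^{G_u}=\cO_{V/G_u,u}.
\]
In particular $\cO_X$ is flat over $\Lambda$. If $H\subseteq G_u$, then the finite map $V/H\rt V/G_u$ has only one geometric point over the image of $u$. Therefore
\begin{equation}\label{hens}
A^H\otimes_{A^{G_u}}\cO_{X,\bar x}=\cO_{V/H,u}.
\end{equation}
\end{s}

\begin{definition}
Let $\cB$ be the category of $\Lambda$-modules $\cG$ which are constructible as sheaves of $A^G$-modules and are equipped with a Cartan structure. The latter means additive sheaf endomorphisms $\xi_i$, for $\xi\in\Xi$ and $i\geq0$, with $\xi_0=1$ and $\xi_n(am)=\sum_{i+j=n}\xi_i(a)\xi_j(m)$ for local sections $a$ of $\Lambda$ and $m$ of $\cG$. Morphisms are $\Lambda$-linear maps commuting with all $\xi_i$.
\end{definition}

\begin{s}\label{B}
The category $\cB$ is abelian, with kernels and cokernels computed as sheaves. By \ref{sga}, the $\Lambda$-module underlying $\cG\in\cB$ has a resolution by modules $j_!\Lambda_U$. So $\cG\mapsto\cG_\cO=\cG\otimes_\Lambda\cO_X$ is an exact functor from $\cB$ to constructible $\cO_X$-modules. We write $\DD\cG$ for $\DD(\cG_\cO)$.

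For a closed immersion $i\colon Y\rt X$, the quotient $\cG|_Y=i_*i^{-1}\cG$ of $\cG$ is in $\cB$. By Lemma \ref{stalk} the terms of $\DD\cG$ are $\Gamma_Y$-acyclic, and
\[
\DD(\cG|_Y)=\Gamma_Y(\DD\cG)=\RG_Y(\DD\cG).
\]
\end{s}

\begin{s}\label{standard}
We construct some objects of $\cB$. Let $\gamma\colon W\rt V$ be a finite morphism with image in the fixed space of a subgroup $H$. Factor $g=\pi\gamma$ as
\[
W\xrightarrow{h}V/H\xrightarrow{q}X .
\]
The counit $\pi^{-1}\Lambda\rt\ul A$ has stalks $A^{G_u}\subseteq A$. So it induces a ring homomorphism $g^{-1}\Lambda\rt\ul{A^H}$ which commutes with the $\xi_i$. Hence $g_*\ul M\in\cB$ for every finite $A^H$-module $M$ with a Cartan structure.

Let $\wt M$ be the sheaf on $V/H$ attached to $M\otimes_{A^H}R^H$. The natural map
\begin{equation}\label{real}
(g_*\ul M)_\cO\rt q_*\big(h_*\Fp\otimes_{\Fp}\wt M\big)
\end{equation}
is an isomorphism. Indeed, by \eqref{hens} both stalks at $\bar x$ are $\bigoplus M\otimes_{A^H}\cO_{V/H,h(u')}$, where $u'$ runs over the geometric points of $W$ above $\bar x$.
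\end{s}

\section{The key lemma}
In this section we show that the higher cohomology of $\DD\cG$ can be killed inside $\cB$.

\begin{lemma}\label{efface}
Let $\cG\in\cB$ vanish outside a closed set $Y$ with $\dim Y\leq w$. There is a morphism $\cG\rt\cG'$ in $\cB$, with $\cG'$ vanishing outside $Y$, such that
\begin{enumerate}[\rm (1)]
\item $\cG_\cO\rt\cG'_\cO$ is injective at every $x\in Y$ with $\dim x=w$;
\item $H^i(\DD\cG')\rt H^i(\DD\cG)$ is zero for $i>-w$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many points $x$ as in (1). It suffices to treat one of them, and then take the direct sum of the resulting objects.

\emph{Step 1: a system of maps.} Lift $\bar x$ to a geometric point $u$ of $V$, lying over $v\in V$. Put $H=G_u$ and $M=\cG_{\bar x}$. Then $M$ is a finite $A^H$-module with a Cartan structure.

For a finite extension $F$ of $k(v)$ in $k(u)$, let $W_F$ be the normalization of $\overline{\{v\}}$ in $F$. It maps to the fixed space of $H$. Define $g_F$ and $h_F$ as in \ref{standard}, and put $\cF_F=h_{F*}\Fp$.

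As $M$ is finite over $A^G$, the Galois group of $k(x)$ acts on it through a finite quotient. So for all large $F$ the restriction of $\cG$ to $\Spec F$ is $\ul M$. As $W_F$ is normal, the direct image of $\ul M$ under $\Spec F\rt W_F$ is again $\ul M$. Thus there is a map $g_F^{-1}\cG\rt\ul M$ which is the identity on the generic stalk. Any map to $\ul M$ is determined by its generic stalk, so this map respects the actions of $\Lambda$ and of the $\xi_i$. By adjunction we get a morphism $\cG\rt g_{F*}\ul M$ in $\cB$.

Let $f\in A^H$ be the $H$-norm of the product of the equations of those hyperplanes of the arrangement that do not contain $v$. Then $f$ is a unit at $v$, and every flat not contained in $V(f)$ contains $v$. Composing with $f^n$ as in \ref{twist}, we obtain a direct system of morphisms
\[
\cG\rt\cG_{F,n}=g_{F*}\ul{M(n)} .
\]
Each satisfies (1) at $x$. Indeed, one component of the map on stalks at $\bar x$ is multiplication by the unit $f^n$ on $M\otimes_{A^H}\cO_{X,\bar x}$.

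It therefore suffices to prove that $\{H^i(\DD\cG_{F,n})\}_{F,n}$ is pro-zero for $i>-w$. By \eqref{real}, \ref{adj} and \eqref{ss}, it suffices to prove that the system
\begin{equation}\label{goal}
\{\Ext^a_{\Fp}(\cF_F,\wt{M_b})\}_{F,n}\quad\text{is pro-zero for }a>b-w .
\end{equation}
Here $\Ext$ is taken on $V/H$, and the transition map in $n$ is multiplication by $f$.

\emph{Step 2: modules supported on flats through $v$.} Fix $b$. Let $\Omega=\bigoplus_L\cO(L)$, where $L$ runs over the flats of dimension at most $b$ which contain $v$. This is a finite $R^H$-module.

\emph{Claim:} If $N$ is a finite $R^H$-module with $\Supp N\subseteq\Supp\Omega$, then the system $\{\Ext^a_{\Fp}(\cF_F,\wt N)\}_F$ is pro-zero for $a>b-w$.

First let $N=\cO(L)$. Let $r\colon L\rt V/H$ and $\gamma_F\colon W_F\rt L$ be the natural maps. The geometric points of $\overline{\{v\}}$ are fixed by $H$, so $r^{-1}\cF_F\rt\gamma_{F*}\Fp$ is an isomorphism on stalks. As $r_*$ is exact,
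\[
\Ext^a_{\Fp}(\cF_F,r_*\cO_L)=\Ext^a_{\Fp}(\gamma_{F*}\Fp,\cO_L).
\]
So the Claim holds for $\Omega$, by Lemma \ref{vanish}.

For general $N$ we use the d\'evissage of Gruson's theorem, with descending induction on $a$. For $a>d$ the groups vanish by \ref{adj}. If $N\neq0$, then $\Hom(\Omega,N)\neq0$, because its set of associated primes is $\Supp\Omega\cap\Ass N$. As $N$ is Noetherian, it therefore has a finite filtration whose factors are quotients of $\Omega$. So we may assume $N=\Omega/N'$. The exact sequence
\[
\Ext^a_{\Fp}(\cF_F,\wt\Omega)\rt\Ext^a_{\Fp}(\cF_F,\wt N)\rt\Ext^{a+1}_{\Fp}(\cF_F,\wt{N'})
\]
completes the proof of the Claim.

\emph{Step 3: conclusion.} A power of $f$ kills $\Gamma_{(f)}(M_b)$. So the system in \eqref{goal} formed with this submodule is pro-zero. By Lemma \ref{flats}, the support of $M_b/\Gamma_{(f)}(M_b)$ is a union of images of flats of dimension at most $b$ which are not contained in $V(f)$. These flats contain $v$. So the Claim applies to this quotient, tensored with $R^H$. This proves \eqref{goal}.
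\end{proof}

\section{The case when the action is linear}
In this section we prove Theorem \ref{finite}. Until the final proof we keep the hypotheses of section six.

Put $\cT=D^b(\cB)^{\mathrm{op}}$. Then $\DD\colon\cT\rt D^b(S)$ is a covariant exact functor. We denote an object of $\cT$ and its image by the same letter. Cohomology and truncations of objects of $\cT$ always refer to the image.

\begin{proposition}\label{trunc}
Let $C\in\cT$ and $n\in\mathbb Z$. There is a morphism $C'\rt C$ in $\cT$ such that $H^i(C')\rt H^i(C)$ is bijective for $i\leq n$ and zero for $i>n$, and such that $H^i(C')=0$ for $i>n+d$.
\end{proposition}
\begin{proof}
Let $C=\DD\cG^\bullet$, where the terms of $\cG^\bullet$ vanish outside a closed set $Y$ of dimension $w$. We use induction on $w$. The case $Y=\emptyset$ is trivial. After a shift we may assume that $n=-w$. Call a point of $Y$ \emph{general} if its dimension is $w$. All sheaves below vanish outside $Y$.

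\emph{Step 1: truncation at the general points.} Let $\cG_0=\tau_{\geq0}\cG^\bullet$, truncated as a complex in $\cB$. For $a=0,1,\ldots,w$ in turn, replace the term in degree $a$ by the object given by Lemma \ref{efface}, and the term in degree $a+1$ by the push-out. This gives a map $\cG_0\rt\cG_1$ of bounded complexes in non-negative degrees. By \ref{efface}(1), it becomes a quasi-isomorphism at the general points after applying $(-)_\cO$. By \ref{efface}(2), the map $H^b(\DD\cG^a_1)\rt H^b(\DD\cG^a_0)$ is zero for $a\leq w$ and $b>-w$.

Consider the spectral sequences $H^b(\DD\cG_k^a)\Rightarrow H^{b-a}(\DD\cG_k)$. Their non-zero terms have $a\geq0$ and $b\leq0$. So $b-a>-w$ forces $b>-w$ and $0\leq a<w$. Thus in each degree $i>n$ the abutments have filtrations with $w$ factors, and our map is zero on all the factors.

Perform the construction $w$ times, and put $C_1=\DD\cG_w$. Then $H^i(C_1)\rt H^i(C)$ is zero for $i>n$. Also $H^i(C_1)=0$ for $i>0=n+w$.

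\emph{Step 2: induction.} Complete to a triangle $C_1\rt C\rt C_2$ in $\cT$, and write $C_2=\DD\mathcal Q$. For $m\geq0$ the sheaf $\cH^m(\mathcal Q)_\cO$ vanishes at the general points and outside $Y$. Its support is constructible. So all these supports lie in a closed set $Y'$ with $\dim Y'<w$. By \eqref{dual}, $H^i_x(C_2)=0$ for $x\notin Y'$ and $i\leq n$.

By \ref{B}, $\RG_{Y'}C_2\rt C_2$ is a morphism in $\cT$. Its cone has $H^i_x=0$ for all $x$ and all $i\leq n$. By \ref{notation} it therefore induces bijections on $H^i$ for $i\leq n$. Apply the induction hypothesis to $\RG_{Y'}C_2$. We get $C_3\rt C_2$ in $\cT$, bijective on $H^i$ for $i\leq n$ and zero for $i>n$, with $H^i(C_3)=0$ for $i>n+d$.

Let $C_4$ be the cone of $C_3\rt C_2$. Define $C'$ by a triangle $C'\rt C\rt C_4$. We have $H^i(C_4)=0$ for $i<n$, and $H^n(C_2)\rt H^n(C_4)$ is zero. So $H^i(C')\rt H^i(C)$ is bijective for $i\leq n$. For $i>n$ both maps $H^i(C)\rt H^i(C_2)\rt H^i(C_4)$ are injective, so $H^i(C')\rt H^i(C)$ is zero. Finally the octahedral axiom gives a triangle $C_1\rt C'\rt C_3$. So $H^i(C')=0$ for $i>n+d$.
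\end{proof}

\begin{corollary}\label{retract}
In Proposition \ref{trunc} we can arrange that $C'\rt C$ factors through $\tau_{\leq n}C$ in $D(S)$. Then $\tau_{\leq n}C$ is a direct summand of $C'$, and $\tau_{>n}C$ is a direct summand of the cone of $C'\rt C$.
\end{corollary}
\begin{proof}
Iterate the proposition to get $C^{(d+1)}\rt\cdots\rt C^{(1)}\rt C$. The complexes $\tau_{>n}C^{(k)}$ have cohomology in the $d$ degrees $n+1,\ldots,n+d$. The $d$ maps between them vanish on cohomology. By the usual induction on truncations, their composite is zero. So the map from $C'=C^{(d+1)}$ to $\tau_{>n}C$ is zero, which gives the factorization.

The composite $\tau_{\leq n}C'\rt C'\rt\tau_{\leq n}C$ is an isomorphism. So $C'\cong\tau_{\leq n}C\oplus Z$, where $Z$ maps to zero in $C$. The cone is then $\tau_{>n}C\oplus Z[1]$.
\end{proof}

\begin{corollary}\label{ass}
For every $C\in\cT$ the set $\Ass H^0(C)$ is finite.
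\end{corollary}
\begin{proof}
Apply Corollary \ref{retract} twice with $n=-1$, to get $C''\rt C'\rt C$. Let $\cG\rt\cG'\rt\cG''$ be the corresponding morphisms in $D^b(\cB)$. The map $C''\rt C'$ is a split epimorphism onto $\tau_{<0}C'\cong\tau_{<0}C$, followed by a split monomorphism. So $H^i_x(\tau_{<0}C)$ is the image of $H^i_x(C'')\rt H^i_x(C')$.

Consider the morphisms in $\cB$
\[
\alpha^m\colon\cH^m(\cG)\rt\image\big(\cH^m(\cG')\rt\cH^m(\cG'')\big).
\]
By \eqref{dual}, after tensoring with $\cO_{\bar x}$ the map $H^i_x(\tau_{<0}C)\rt H^i_x(C)$ is Matlis dual to the stalk of $\alpha^m_\cO$, where $m=-i-\dim x$. Put
\[
\Sigma_j=\Supp(\ker\alpha^{-j})_\cO\cup\Supp(\coker\alpha^{-j-1})_\cO .
\]
This is a constructible set. The long exact sequence shows that $H^i_x(\tau_{\geq0}C)\neq0$ if and only if $x\in\Sigma_{i+\dim x}$.

This module is zero for $i<0$. So all points of $\Sigma_j$ have dimension at most $j$. As $\Sigma_j$ is constructible, only finitely many have dimension $j$. But $x\in\Ass H^0(C)$ exactly when $H^0_x(\tau_{\geq0}C)\neq0$, that is, when $x\in\Sigma_{\dim x}$.
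\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
In characteristic zero, $T(S)$ is a direct summand of $T(R)$. So $\Ass T(S)$ is finite, and the Bass numbers are finite by Theorem \ref{main}(iii). This case is due to \cite{NB}.

Let $K$ have characteristic $p$. Passing to the algebraic closure of $K$ gives a faithfully flat extension $S\rt\bar S$. Let $\bar P$ be a minimal prime of $P\bar S$. If $P\in\Ass T(S)$, then $\bar P\in\Ass T(\bar S)$. If $H^j_{\bar P}(T(\bar S))_{\bar P}$ is Artinian, then so is $H^j_P(T(S))_P$. If the latter is Artinian for all $j$, then the Bass numbers at $P$ are finite, by the spectral sequence
\[
\Ext^i_{S_P}\big(k(P),H^j_P(T(S))_P\big)\Longrightarrow\Ext^{i+j}_{S_P}\big(k(P),T(S)_P\big).
\]
So we may assume that $K$ is algebraically closed. We prove that $\Ass T(S)$ is finite and that all $H^j_x(T(S))$ are Artinian.

Let $\mathcal R$ be the class of direct summands in $D^b(S)$ of images of objects of $\cT$. It is stable under shifts, under $\RG_Y$ by \ref{B}, and under truncations by Corollary \ref{retract}. So it is stable under taking cohomology modules, and under all functors $H^i_I$.

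We show that $S\in\mathcal R$. Let $\omega_S=H^{-d}(\omega^\bullet_S)$ and $\omega_R=\Hom_S(R,\omega_S)$. Then $\omega_R$ is a free $R$-module of rank one with a semilinear $G$-action. The units of $A$ are constants, so for $R=A$ we have $\omega_R\cong R\otimes_K\chi$ for a character $\chi$ of $G$. The same then holds for the completion.

The group $G$ acts on the object $\pi_*\ul{A\otimes\chi}$ of $\cB$. Let $\cG\in\cB$ be its sheaf of coinvariants. By \eqref{real} with $H=1$, the sheaf $\cG_\cO$ is attached to the module of coinvariants $(\omega_R)_G$. Hence
\[
H^{-d}(\DD\cG)=\Hom_S((\omega_R)_G,\omega_S)=\Hom_S(\omega_R,\omega_S)^G=\Hom_R(\omega_R,\omega_R)^G=S .
\]
So $S\in\mathcal R$, and therefore $T(S)\in\mathcal R$.

Say $T(S)$ is a direct summand of $C\in\cT$. Then $H^j_x(T(S))$ is Artinian by Lemma \ref{stalk}. Also $T(S)$ is a direct summand of $H^0(C)$, so $\Ass T(S)$ is finite by Corollary \ref{ass}.
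\end{proof}

\section{The case when the action is not linear}
In this section we prove Theorem \ref{wild}. We embed the local cohomology of a hypersurface in that of a ring of invariants.

\begin{s}\label{known}
We use two known examples of a polynomial ring $A_0$ over $K$, an element $f\in A_0$, and the module $M=H^2_{(u,v)}(A_0/fA_0)$.
\begin{enumerate}[\rm (1)]
\item If $A_0=K[s,t,x,y,u,v]$ and $f=sx^2v^2-(s+t)xyuv+ty^2u^2$, then $\Ass M$ is infinite \cite{Ka}.
\item If $A_0=K[x,y,u,v]$ and $f=xu+yv$, then $M$ has an infinite dimensional socle at the origin \cite[Sect.~3]{Ha}.
\end{enumerate}
\end{s}

\begin{proof}[Proof of Theorem \ref{wild}]
Take either example in \ref{known}. Put $A_1=A_0[a_2,a_3]$, with new variables $a_2,a_3$, and put $a_1=f$. Let $R=A_1[z_1,z_2,z_3]$. Let $G$ be generated by the $A_1$-automorphism $\sigma$ with $\sigma(z_i)=z_i+a_i$. It has order $p$. Put $S=R^G$.

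The elements $n_i=z_i^p-a_i^{p-1}z_i$ are invariant. The ring $R$ is free over the polynomial ring $B=A_1[n_1,n_2,n_3]$, on the monomials $z^\alpha$ with all $\alpha_i<p$. The $A_1$-span $F$ of these monomials is $\sigma$-stable. So $S=F^G\otimes_{A_1}B$.

Let $Z=\{c\in A_1^3\mid\sum c_ia_i=0\}$. The map $c\mapsto\sum c_iz_i$ embeds $Z$ in $F^G$. We show that this embedding splits. Choose $A_1$-linear maps $c_i\colon F\rt R$ with
\[
h-h(0)=\sum_iz_i\,c_i(h)\quad\text{and}\quad c_i(z_j)=\delta_{ij}.
\]
If $h$ is invariant, then $h(a_1,a_2,a_3)=h(0)$. So $h\mapsto(c_i(h)|_{z=a})_i$ maps $F^G$ to $Z$, and it is a retraction. Thus $Z_B=Z\otimes_{A_1}B$ is a direct summand of the $B$-module $S$.

Let $\fa=(a_1,a_2,a_3)B$ and $J=(u,v,a_2,a_3,n_1,n_2,n_3)B$. Then $H^i_J(B)=0$ for $i\neq7$. The exact sequences $0\rt\fa\rt B\rt B/\fa\rt0$ and $0\rt Z_B\rt B^3\rt\fa\rt0$ give
\[
H^5_J(B/\fa)\cong H^6_J(\fa)\hookrightarrow H^7_J(Z_B)\hookrightarrow H^7_{JS}(S).
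\]
The module on the left is $M\otimes_KH^3_{(n_1,n_2,n_3)}(K[n_1,n_2,n_3])$. It contains a copy of $M$ killed by $a_2$, $a_3$ and the $n_i$.

Put $I=JS$. In case (1), $H^7_I(S)$ has infinitely many associated primes over $B$. Each is the contraction of an associated prime over $S$, so these are infinite in number too. In case (2), let $\m$ be the ideal of the origin of $B$. Then $\Hom_S(S/\m S,H^7_I(S))$ has infinite length, while $S/\m S$ has finite length. So $\mu_0(P,H^7_I(S))$ is infinite for some maximal ideal $P$ of $S$.
\end{proof}

\end{document}
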